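\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conclusion}[proposition]{Conclusion}

\def\kk{\Bbbk}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\CC{\mathbb C}
\def\cO{\mathcal O}\def\cV{\mathcal V}\def\fn{\mathfrak n}
\def\dA{\mathscr A}\def\dB{\mathscr B}\def\dD{\mathscr D}\def\dG{\mathscr G}
\def\dP{\mathscr P}\def\dR{\mathscr R}\def\dS{\mathscr S}\def\dT{\mathscr T}
\def\dU{\mathscr U}\def\dV{\mathscr V}
\def\mF{\mathsf F}\def\mL{\mathsf L}\def\mM{\mathsf M}\def\mP{\mathsf P}
\def\Hom{\operatorname{Hom}}\def\Cone{\operatorname{Cone}}
\def\Pic{\operatorname{Pic}}\def\Aut{\operatorname{Aut}}
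\def\SL{\operatorname{SL}}\def\GL{\operatorname{GL}}
\def\Ten{\operatorname{T}}\def\ev{\operatorname{ev}}
\def\cf{\mathsf{cf}}\def\lto{\longrightarrow}
\newcommand{\prf}{\operatorname{perf}\text{--}}
\newcommand{\prfdg}{\mathscr{P}\!\mathit{erf}\text{--}}

\title[Resolutions of curves with two simple modules]{Smooth DG algebras with two simple modules and noncommutative resolutions of arbitrary rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative resolutions, finite-dimensional DG algebras, singular curves, noncommutative motives}

\begin{document}

\begin{abstract}
Every connected projective curve with rational components is shown to have a noncommutative resolution given by a smooth finite-dimensional DG algebra with two simple modules. The singularities are arbitrary, and the curve may be reducible and nonreduced. This extends a theorem of Orlov on irreducible seminormal curves. We also resolve any reduced projective curve by a category with the motive of its normalization, and give a numerical criterion for a basic DG algebra to have a resolution with a prescribed number of simple modules.
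\end{abstract}

\maketitle

\section*{Introduction}

In noncommutative geometry a projective scheme $Y$ is represented by its differential graded (DG) category of perfect complexes $\prfdg Y.$ By a {\sf noncommutative resolution} of $Y$ we understand a fully faithful functor $\prfdg Y\hookrightarrow\prfdg\dR,$ where $\dR$ is a smooth and proper DG algebra. Kuznetsov and Lunts \cite{KL} proved that resolutions always exist in characteristic zero, and it is natural to ask how small they can be.

Already for curves the normalization is not enough, since the pullback to it is not fully faithful. The constructions of \cite{KL} and of Burban, Drozd and Gavran \cite{BDG} correct this by adding exceptional objects, whose number grows with the singularities. For a reduced rational curve the outcome is a finite-dimensional algebra of finite global dimension, in general with many simple modules.

Orlov \cite{Or24} found that for some curves no simple modules need to be added. Using the twisted tensor products of \cite{Or23}, he constructed smooth finite-dimensional DG algebras with two simple modules which resolve the curves obtained from $\PP^1$ by gluing points, that is, irreducible seminormal rational curves. These resolutions are minimal in the sense that they have the K-theory of $\PP^1.$ He also outlined a version for nodal curves of any genus. The construction needs two distinct branches for each gluing, so it does not apply even to the cuspidal cubic.

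In this paper we remove all restrictions on the singularities. We prove that {\em every connected projective curve with rational components has a resolution by a smooth finite-dimensional DG algebra with two simple modules} (see Theorem \ref{main}). The curve may be nonreduced, the number of its components is arbitrary, and so is the characteristic of the algebraically closed base field. For no curve can the number two be lowered. For a reduced curve of any genus we obtain a resolution with the same noncommutative motive as the normalization (see Theorem \ref{genus}).

Theorem \ref{main} follows from a general embedding theorem (Theorem \ref{embed}), which applies to DG algebras as well. By \cite{Or20}, a finite-dimensional DG algebra has a resolution with a full exceptional collection, whose length depends on the nilpotency index of the radical. We show that a basic DG algebra has a resolution with $r\ge2$ simple modules as soon as its Euler form is induced from a form of determinant $1$ on $\ZZ^r.$ Apart from the sign of the determinant, this condition is also necessary (see Theorem \ref{criterion}).

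The proof starts from Orlov's resolution of an auxiliary rational curve with $g$ nodes. This resolution contains $g$ spherical objects orthogonal to the curve. They can be glued to the curve along arbitrary perfect bimodules without creating new simple modules, and we use them in place of the exceptional objects of the usual constructions. The number of spherical objects needed to pass from the auxiliary curve to a given category turns out to be bounded independently of $g,$ so for large $g$ there are enough of them. The idea of controlling cell attachments by the class of the diagonal and Thomason's theorem \cite{Th} comes from Efimov's work on the Wall finiteness obstruction (see \cite{Ef23}). As a by-product, we obtain phantom categories over DG algebras with two simple modules. Phantoms in categories with full exceptional collections were found by Krah \cite{Kr} and, for three exceptional objects, by Liu and Shen \cite{LS}; we do not use these examples.

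Orlov's algebras have zero differential, and their perfect categories have Rouquier dimension one. Neither property can be retained for general singularities (see Theorem \ref{nodiff} and Remark \ref{dim}). Like the definition in \cite{Or24}, ours does not require a resolution to be linear over $Y,$ and we make no claim of this kind.

\section{Preliminaries}

\subsection{DG categories and bimodules}
The field $\kk$ is algebraically closed. A {\sf curve} is a connected projective $\kk$-scheme of dimension one, and $\dD^b(Y)$ is the DG enhancement of the bounded derived category of coherent sheaves on $Y.$

We work in the homotopy theory of small DG categories up to Morita equivalence. Thus an {\sf object} of $\dA$ is any perfect right DG module, and a {\sf functor} $\dA\to\dB$ is a quasi-functor $\dA\to\prfdg\dB.$ An {\sf embedding} is a functor which is a quasi-isomorphism on all complexes of morphisms $\dA(X,X').$ Tensor products, pushouts and fibre products are derived. The disjoint union $\dA\sqcup\dB$ has no morphisms between its two parts. We identify $\kk^r$ with the disjoint union of $r$ copies of $\kk,$ with objects $e_1,\dots,e_r.$

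Let $\dD_{\cf}(\dA)$ be the DG category of modules whose values have finite-dimensional total cohomology. If $\dA$ is smooth, such modules are perfect. The DG category of all modules over a pushout is the fibre product of the DG categories of modules \cite{To}. If $\dB$ is the quotient of $\dA$ by a set of objects, then $\dB$-modules form the full subcategory of $\dA$-modules vanishing on these objects, and $\prf\dB$ is the idempotent completion of the corresponding Verdier quotient of $\prf\dA$ \cite{Dr}.

The {\sf motive} of a DG category is its universal additive invariant \cite{Ta}. It determines K-theory and Hochschild homology. For smooth and proper categories, morphisms of motives are the classes of perfect bimodules in $K_0.$

For objects $Z,N$ of $\dA$ we put
\[
\mF(Z,N)=\dA(N,-)\otimes_{\kk}\dA(-,Z).
\]
This is the bimodule freely generated by one arrow $Z\to N,$ so a map from it to the diagonal bimodule $\dA$ is a morphism $Z\to N.$ Such bimodules classically generate $\prf\dA^e,$ where $\dA^e=\dA^{\circ}\otimes\dA.$ The class $[Z]\boxtimes[N]:=[\mF(Z,N)]\in K_0(\dA^e)$ is bilinear. The extension of a bimodule $\mM$ along a functor $\dA\to\dB$ is $\dB\otimes_{\dA}\mM\otimes_{\dA}\dB.$ We usually denote extended objects and bimodules by the same letters.

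We will often use Thomason's classification of dense subcategories in the following form.

\begin{theorem}[{\cite[Th.~2.1]{Th}}]\label{thom}
Let $\Sigma$ be a class of objects which is closed under shifts and classically generates an essentially small triangulated category. If the class of an object in $K_0$ lies in the subgroup generated by $\Sigma,$ then this object is a finite iterated extension of objects of $\Sigma.$
\end{theorem}

\subsection{Attaching bimodules}
Let $\mM$ be a perfect $\dA$-bimodule, taken semi-projective, and let $\Ten_{\dA}(\mM)=\bigoplus_{n\ge0}\mM^{\otimes_{\dA}n}$ be its tensor category. For a closed map $f:\mM\to\dA$ of degree zero, let $\dA\langle f\rangle$ be $\Ten_{\dA}(\mM[1])$ with $f$ added to the differential of the generators. We say that $\dA\to\dA\langle f\rangle$ {\sf attaches} $\mM$ along $f.$ A functor from $\dA\langle f\rangle$ is a functor from $\dA$ together with a null-homotopy of the image of $f.$ For $\mM=\mF(Z,N)$ we simply adjoin an arrow $h:Z\to N$ with $dh=f.$ The following properties are read off from the construction.

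\begin{itemize}
\item[(A1)] A pushout of an attachment is the attachment of the extended bimodule.
\item[(A2)] Given a triangle $\mM'\to\mM\to\mM'',$ an attachment of $\mM$ is an attachment of $\mM'$ followed by an attachment of $\mM''.$
\item[(A3)] The augmentation $\Ten_{\dA}(\mM)\to\dA$ attaches $\mM.$ A null-homotopy of $f$ identifies $\dA\langle f\rangle$ with $\Ten_{\dA}(\mM[1]),$ and the corresponding retraction onto $\dA$ with the augmentation.
\item[(A4)] The quotient by an object $Z$ attaches $\mF(Z,Z)$ along the identity.
\item[(A5)] For $\dB=\dA\langle f\rangle$ there is a triangle of $\dB$-bimodules $\mM[1]\to\dB\otimes_{\dA}\dB\to\dB.$ In particular, attachments preserve smoothness.
\end{itemize}

\subsection{Basic DG algebras and elementary extensions}

\begin{definition}
A DG algebra $\dR$ is {\sf basic with $r$ simple modules} if it is finite-dimensional and $\dR=S\oplus J,$ where $S=\kk^r$ is a DG subalgebra in degree zero and $J$ is a nilpotent DG ideal.
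\end{definition}

\begin{lemma}[cf.\ \cite{Or23,Go}]\label{basic}
If $\dR$ is smooth and basic, then $S\to\dR$ induces an isomorphism of motives, and every perfect module is isomorphic to a finite twisted complex of the modules $e_i\dR.$
\end{lemma}
\begin{proof}
The factors of the $J$-adic filtration of the diagonal are $S$-bimodules, and they are perfect over $\dR^e$ by smoothness. Hence the identity of the motive of $\dR$ factors through the projection $\dR\to S.$ This projection also has a section, so it is an isomorphism of motives. The second assertion now follows from Theorem \ref{thom}.
\end{proof}

\begin{definition}
An {\sf elementary extension} of $\dA$ is a category $\Ten_{\dA}(\mM),$ where $\mM$ is a perfect bimodule with $\mM\otimes_{\dA}\mM=0.$
\end{definition}

Such a category is quasi-equivalent to the trivial extension $\dA\oplus\mM,$ so it is proper when $\dA$ is. The bimodule $\bigoplus_i\mF(Z_i,N_i)$ satisfies the condition if $\Hom^*(N_i,Z_j)=0$ for all $i,j.$ This operation is a form of Orlov's construction of Krull--Schmidt partners \cite{Or16}.

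\begin{proposition}\label{realize}
Let $\dA\hookrightarrow\dT$ be an embedding into a smooth and proper category. Then any iterated elementary extension of $\dA$ embeds into a smooth and proper category $\dT'$ with the same motive as $\dT.$ If $\dT$ is a basic DG algebra with $r$ simple modules, then $\dT'$ can be chosen to be one too.
\end{proposition}
\begin{proof}
It is enough to treat one extension $\Ten_{\dA}(\mM).$ Let $\mP$ be the extension of $\mM$ to $\dT.$ Full faithfulness implies that $\mP$ restricts to $\mM$ on $\dA$ and that $\mP\otimes_{\dT}\mP=0.$ Thus $\dA\oplus\mM$ embeds into $\dT'=\Ten_{\dT}(\mP)\simeq\dT\oplus\mP,$ which is proper, and smooth by (A5).

The composition $\dT\to\dT'\to\dT$ is the identity. The bimodule of the composition $\dT'\to\dT\to\dT'$ and the diagonal bimodule of $\dT'$ are both extensions of $\dT$ by $\mP,$ on which $\dT'$ acts through $\dT.$ So their classes coincide, and the motives are isomorphic.

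If $\dT$ is basic, Lemma \ref{basic} for $\dT^e$ gives a finite-dimensional semi-projective model of $\mP.$ Then $\dT\oplus\mP$ is basic with the same semisimple part.
\end{proof}

\section{Cellular functors and gluing of spherical objects}

\subsection{Cellular functors}

\begin{definition}
A functor $\dA\to\dB$ is {\sf cellular} if it is a finite composition of attachments. Its {\sf class} is the sum in $K_0(\dB^e)$ of the classes of the attached bimodules.
\end{definition}

By (A5), this is the class of the cone of $\dB\otimes_{\dA}\dB\to\dB.$ For smooth $\dA$ it equals the difference $[\dB]-[\dA]$ of the classes of the diagonals.

\begin{lemma}\label{cancel}
If $\dS\to\dA$ and the composition $\dS\to\dA\to\dB$ are cellular, then $\dA\to\dB$ is cellular.
\end{lemma}
\begin{proof}
By induction we may assume that $\dA=\dS\langle f\rangle.$ Factor the functor as $\dA\to\dA\sqcup_{\dS}\dB=\dB\langle f\rangle\to\dB.$ The first arrow is cellular by (A1). The second is a retraction, so it is an attachment by (A3).
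\end{proof}

\begin{lemma}\label{vertices}
Any functor $\kk^r\to\kk^n$ whose image classically generates $\prf\kk^n$ is cellular.
\end{lemma}
\begin{proof}
The image of each $e_a$ is a direct sum of shifts of the $e_i.$ Separating these summands and then identifying them, we reduce to three functors: $\kk\to0,$ the codiagonal $\kk^2\to\kk,$ and the diagonal $\kk\to\kk^2.$ The first is a quotient. The second is obtained by adjoining a free closed arrow $e_1\to e_2$ and taking the quotient by its cone.

For the third, consider $\dV=\kk\langle t,h\rangle$ with $\deg t=0$ and $dh=t^2-t.$ It is cellular over $\kk,$ hence smooth. It is nonpositively graded and $H^0(\dV)=S=\kk^2.$ Splitting the idempotent $t$ in $\prf\dV$ gives a section $S\to\dV$ of the projection $\dV\to S.$ Take the usual minimal model $(\Ten_S(L),d)$ of $\dV$ over $S,$ in which $L$ lies in negative degrees and $dL$ is decomposable. The space $S\otimes_{\dV}S=S\oplus L[1]$ is finite-dimensional by smoothness. Attaching $L$ one degree at a time, we see that $S\to\dV$ is cellular. By Lemma \ref{cancel}, $\dV\to S$ is cellular, and therefore so is $\kk\to\dV\to S.$
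\end{proof}

\subsection{Functors of class zero}
Throughout the paper $E=\kk[\theta]/\theta^2$ with $\deg\theta=3.$ A bimodule will be called {\sf special} if it has the form
\[
\mF\bigl(Z\oplus Z[1],\,E\otimes_{\kk}(N\oplus N[1])\bigr)\cong\mF(V\otimes_{\kk}Z,\,N).
\]
Here $V=(\kk\oplus\kk[1])\otimes(\kk\oplus\kk[-1])\otimes E^{\vee}$ is a fixed graded space of Euler characteristic zero. A functor has {\sf length at most $s$} if it is a composition of $s$ attachments of special bimodules. This property is preserved by pushouts.

\begin{proposition}\label{length}
A cellular functor of class zero has finite length.
\end{proposition}
\begin{proof}
Special bimodules have class zero and classically generate the perfect bimodules. Hence, by Theorem \ref{thom} and (A2), a single attachment of class zero has finite length.

In general, let $\dA_0\to\dots\to\dA_m$ attach $\mM_1,\dots,\mM_m$ along $f_1,\dots,f_m.$ Put $\dV_i=\Ten_{\dA_i}(\mM_1\oplus\dots\oplus\mM_i).$ Our functor factors as
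\[
\dA_0=\dV_0\lto\dV_1\lto\cdots\lto\dV_m\lto\dA_m.
\]
The functor $\dV_{i-1}\to\dV_i$ attaches $\mM_i\oplus\mM_i[-1]$ along $(f_i,0).$ The last functor attaches $\bigoplus_i\mM_i$ by (A3). All these bimodules have class zero.
\end{proof}

An attachment usually destroys properness. The next proposition replaces the attachment of a special bimodule by a gluing with one copy of $E,$ which preserves it.

\begin{proposition}\label{glue}
Let $\dA$ be proper and let $\dA\to\dB$ have length at most $s.$ Then the DG category of those $\dB$-modules which are perfect over $\dA$ embeds into an iterated elementary extension of $\dA\sqcup E^{\sqcup s}.$
\end{proposition}
\begin{proof}
We construct by induction an iterated elementary extension $\dG$ of $\dA\sqcup E^{\sqcup s}$ and a quotient functor $\dG\to\dB$ under $\dA$ such that every $\dB$-module perfect over $\dA$ is perfect over $\dG.$ Restriction of modules is then the required embedding. For $s=0$ take $\dG=\dA.$

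Suppose that $\dG\to\dB$ has been constructed, and let $\dB^+=\dB\langle f\rangle$ be the next attachment. Here $f:Z\to E\otimes N,$ and both $Z$ and $N$ have the form $X\oplus X[1].$ By Theorem \ref{thom} they lift to objects of $\dG.$ Representing $f$ by a roof and changing the lift of $Z,$ we may assume that $f$ is a morphism in $\dG.$ By (A1) and (A4), $\dB^+$ is a quotient of $\dG\langle f\rangle.$

Let $K$ be the object of $\dG\sqcup E$ given by the free $E$-module. Let $\dG'$ be obtained from $\dG\sqcup E$ by adjoining a free closed arrow $y:N\to K.$ Define $\ev:E\otimes N\to K$ by the components $y$ and $\theta y,$ and put $\dG^+=\dG'\langle\ev\circ f\rangle.$ In other words,
\[
\dG^+=\Ten_{\dG\sqcup E}\Bigl(\Cone\bigl(\mF(Z,K)\stackrel{f}{\lto}\mF(N,K)\bigr)\Bigr).
\]
This is an elementary extension, because $K$ is orthogonal to $Z$ and $N$ in $\dG\sqcup E.$

For $X$ in $\dG$ we have $\dG'(X,K)=E\otimes\dG(X,N).$ Thus $Q=\Cone(\ev)$ is right orthogonal to $\dG$ in $\dG'.$ As $\dG$ and $Q$ generate $\dG',$ we get $\dG'/Q\simeq\dG.$ Since $\ev$ becomes invertible in this quotient, $\dG^+/Q\simeq\dG\langle f\rangle.$ So $\dB^+$ is a quotient of $\dG^+.$

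Finally, let $F$ be a $\dB^+$-module perfect over $\dA.$ It is perfect over $\dG$ by induction, and in particular $F(N)$ has finite-dimensional cohomology. Since $F(Q)=0,$ the map
\[
F(K)\lto\Hom_{\kk}(E,F(N)),\qquad a\longmapsto(e\mapsto aey),
\]
is a quasi-isomorphism of $E$-modules. As $E^{\vee}\cong E[3],$ the $E$-module $F(K)$ is perfect. Let $F'$ be the cone of the map of $\dG^+$-modules $F(K)\otimes_EK\to F.$ It vanishes on $K,$ and $\dG^+(K,X)=0$ for $X$ in $\dG,$ so $F'$ is the extension of its restriction to $\dG.$ This restriction is perfect, because $K$ restricts to $\Cone(E\otimes Z\to E\otimes N).$ Hence $F'$ and $F$ are perfect over $\dG^+.$
\end{proof}

\section{Cellular models of singular curves}

\subsection{Pinching}
We first relate an arbitrary curve to its normalization by a cellular functor. The descent argument is that of \cite[Sec.~6]{KL}; see \cite{Ef20} for finiteness results of this kind in any dimension. Consider a commutative square of finite morphisms of projective schemes
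\begin{equation}\label{square}
\begin{array}{ccc}
D'&\lto&C'\\ \downarrow&&\downarrow\\ D&\lto&Y
\end{array}
\end{equation}
for which the sequence $0\to\cO_Y\to\cO_{C'}\oplus\cO_D\to\cO_{D'}\to0$ of sheaves on $Y$ is exact. Let $\Omega=\dD^b(C')\sqcup_{\dD^b(D')}\dD^b(D)$ be the pushout along the direct image functors.

\begin{lemma}\label{pinch}
There is an embedding $\prfdg Y\hookrightarrow\dD_{\cf}(\Omega).$
\end{lemma}
\begin{proof}
Direct images give a functor $\rho:\Omega\to\dD^b(Y).$ Send a perfect complex $F$ to the module $\mathbf R\!\Hom(F,\rho(-))^{\vee}.$ If $v:X\to Y$ is one of the three schemes $C',D,D',$ this module restricts to $\mathbf R\!\Hom(v^*F,-)^{\vee}$ on $\dD^b(X).$ Its values are finite-dimensional, so by duality and the Yoneda lemma the morphisms between two such restrictions are $\mathbf R\!\Hom_X(v^*F,v^*G).$ The morphisms over $\Omega$ are the fibre product of these three complexes. Tensoring the exact sequence with $F^{\vee}\otimes G$ identifies this fibre product with $\mathbf R\!\Hom_Y(F,G).$
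\end{proof}

\begin{lemma}\label{thick}
Let $C$ be smooth and projective of dimension at most one. Let $C'$ be a scheme with $\cO_{C'}=\cO_C\oplus\fn,$ where $\cO_C$ is a subalgebra and $\fn$ is a nilpotent ideal, locally free of finite rank over $\cO_C.$ Then the direct image $\dD^b(C)\to\dD^b(C')$ is cellular, and its class is that of the kernel $\Delta_*\fn^{\vee}$ on $C\times C.$
\end{lemma}
\begin{proof}
Vector bundles on $C$ generate $\dD^b(C').$ For two such bundles, the bar resolution relative to $\cO_C$ gives
\[
\mathbf R\!\Hom_{C'}(F,G)\simeq\mathbf R\Gamma\bigl(C,\,F^{\vee}\otimes G\otimes\Ten_{\cO_C}(\fn^{\vee}[-1])\bigr),
\]
with the cobar differential, and composition is given by the product in the cobar construction. Let $\fn_j$ be the saturation of $\fn^j$ in $\fn.$ Then $\fn_i\fn_j\subseteq\fn_{i+j},$ so the differential of $(\fn/\fn_{j+1})^{\vee}$ involves only $(\fn/\fn_j)^{\vee}.$ Thus $\dD^b(C')$ is obtained by attaching the perfect bimodules $\Delta_*(\fn_j/\fn_{j+1})^{\vee}[-2]$ one after another.
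\end{proof}

\begin{proposition}\label{model}
Let $Y$ be a curve and let $C$ be the normalization of $Y_{\rm red}.$ There is a cellular functor $\dD^b(C)\to\Omega$ such that
\begin{itemize}
\item[(1)] $\prfdg Y$ embeds into $\dD_{\cf}(\Omega);$
\item[(2)] if $x,x'\in C$ have the same image in $Y,$ then $\cO_x\cong\cO_{x'}$ in $\Omega;$
\item[(3)] its class is $[\Delta_*\cV]+\sum_xn_x[\cO_x]\boxtimes[\cO_x],$ where the sum is finite, $n_x\in\ZZ,$ and $\cV$ is a vector bundle on $C$ which is zero for reduced $Y.$
\end{itemize}
\end{proposition}
\begin{proof}
Let $A$ be the product of the artinian local rings of $Y$ at its generic points. Their residue fields are separably generated over $\kk,$ so $A\to A_{\rm red}$ has a $\kk$-algebra section $\iota.$ For an affine open set $\operatorname{Spec}R\subset Y$ containing all generic points, let $\widetilde R$ be the normalization of $R_{\rm red},$ and let $R'\subset A$ be generated by $\iota(\widetilde R)$ and the image of $R.$ This algebra is finitely generated and integral over $R,$ hence finite. Its formation commutes with localization, because $a-\iota(\bar a)$ is nilpotent for $a\in R.$ We obtain a finite morphism $C'\to Y$ which is an isomorphism outside a finite set. Moreover, $\cO_{C'}=\cO_C\oplus\fn,$ where the nilradical $\fn$ is coherent and torsion-free, hence locally free, over $\cO_C.$

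Let $\mathfrak a\subset\cO_Y$ be the ideal of that finite set. By the Artin--Rees lemma some power $\mathfrak a^m$ maps injectively to $\cO_{C'}.$ Its image has finite colength, so it contains $I'=\mathfrak a^l\cO_{C'}$ for some $l.$ Let $I\subseteq\mathfrak a^m$ be the ideal which maps isomorphically onto $I'.$ The finite subschemes $D$ and $D'$ defined by $I$ and $I'$ form a square (\ref{square}), and $D'\to D$ is surjective. We take the corresponding pushout $\Omega.$ Lemma \ref{pinch} gives (1). Distinct points $x,x'$ as in (2) lie in $D'$ and have the same image in $D,$ which gives (2).

By Lemmas \ref{thick} and \ref{vertices}, both $\dD^b(D'_{\rm red})\to\dD^b(D')$ and $\dD^b(D'_{\rm red})\to\dD^b(D_{\rm red})\to\dD^b(D)$ are cellular. By Lemma \ref{cancel} so is $\dD^b(D')\to\dD^b(D).$ Its class is the difference of the classes of the two diagonals, each of which is a combination of the $[\cO_x]\boxtimes[\cO_x]$ by Lemma \ref{thick}. Now (A1) and Lemma \ref{thick} show that $\dD^b(C)\to\dD^b(C')\to\Omega$ is cellular and satisfies (3) with $\cV=\fn^{\vee}.$
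\end{proof}

\subsection{Rational nodal curves and spherical objects}
Choose $2g$ distinct points $p_i,q_i\in\PP^1,$ and let $Y_g$ be the nodal curve obtained by identifying $p_i$ with $q_i$ for $i=1,\dots,g.$ The resolution of $Y_g$ in the next proposition is a form of the one in \cite{Or24}. The $3$-spherical objects attached to nodes are also known (see \cite{Cr} and the references there). We give a proof in our notation.

\begin{proposition}\label{nodal}
The category $\prfdg Y_g\sqcup E^{\sqcup g}$ embeds into a smooth basic DG algebra with two simple modules.
\end{proposition}
\begin{proof}
Let $\dT$ be obtained from $\dD^b(\PP^1)$ by adjoining free closed arrows $x_i:\cO_{p_i}\to\cO_{q_i}.$ It is an elementary extension of the Kronecker algebra. By the proof of Proposition \ref{realize}, it is Morita equivalent to a smooth basic DG algebra with two simple modules. For complexes $F,G$ on $\PP^1$ we have
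\[
\Hom^*_{\dT}(F,G)=\Hom^*(F,G)\oplus\bigoplus_i\Hom^*(\cO_{q_i},G)\,x_i\,\Hom^*(F,\cO_{p_i}).
\]
In particular, the objects $K_i=\Cone(x_i)$ are mutually orthogonal.

Fix $i$ and omit it from the notation. Write $\Lambda_p=\langle1,\epsilon_p\rangle$ for the Ext-algebra of $\cO_p.$ The endomorphisms of $K$ are computed by the two-term complex
\[
\Lambda_p\oplus\Lambda_q\lto\Lambda_q\,x\,\Lambda_p,\qquad(a,b)\longmapsto xa-bx.
\]
They are spanned by $1$ and the class $\theta$ of $\epsilon_qx\epsilon_p,$ which has degree $3.$ Higher products vanish for degree reasons, so $\dT(K,K)\simeq E.$

For a line bundle $L$ on $\PP^1,$ choose $\alpha_p:L\to\cO_p$ and $\beta_p:\cO_p\to L[1]$ with $\alpha_p\beta_p=\epsilon_p,$ and similarly for $q.$ Then $\Hom^*(L,K)$ has the basis $\alpha_q,\ \epsilon_qx\alpha_p$ in degrees $0,1,$ and $\Hom^*(K,L)$ has the basis $\beta_qx\epsilon_p,\ \beta_p$ in degrees $3,2.$ Both compositions of total degree $3$ are $\pm\theta.$ Thus the pairing
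\[
\Hom^*(X,K)\otimes\Hom^{3-*}(K,X)\lto\Hom^3(K,K)
\]
is perfect for $X=L.$ Line bundles generate $\dT,$ so it is perfect for all objects $X$ of $\dT.$

The quotient of $\dT$ by all $K_i$ is the pushout $\dD^b(\PP^1)\sqcup_{\kk^{2g}}\kk^g.$ By Lemma \ref{pinch} and smoothness of $\dT,$ the category $\prfdg Y_g$ embeds into $\dT,$ and its objects $X$ satisfy $\Hom^*(K_i,X)=0.$ The pairing shows that $\Hom^*(X,K_i)=0$ as well.
\end{proof}

\section{Embeddings into DG algebras with a given number of simple modules}

\subsection{Dual collections}

\begin{definition}
Collections of objects $(N_1,\dots,N_r)$ and $(X_1,\dots,X_r)$ of $\dA$ are {\sf dual} if $\Hom^*(N_a,X_b)=0$ for $a\ne b$ and $\Hom^*(N_a,X_a)$ is spanned by a nonzero morphism $u_a$ of degree zero.
\end{definition}

Given dual collections, we define $Z_a$ and $f_a$ by the triangles $Z_a\stackrel{f_a}{\lto}N_a\stackrel{u_a}{\lto}X_a.$

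\begin{lemma}\label{exc}
Let $\dU$ be obtained from $\dA$ by adjoining arrows $h_a$ with $dh_a=f_a$ for all $a.$ Then the $\dU$-module $N_a$ restricts to the $\dA$-module $X_a.$ In particular, the objects $N_a$ define an embedding $\kk^r\hookrightarrow\dU.$
\end{lemma}
\begin{proof}
We may take $X_a=\Cone(f_a).$ Let $\dU_n$ be the span of the words containing exactly $n$ of the new letters. For an object $X$ of $\dA,$ the subcomplexes
\[
G_n=\dU_{\le n}(X,N_a)+h_a\dU_n(X,Z_a)
\]
exhaust $\dU(X,N_a),$ and $G_0=\dA(X,X_a).$ For $n\ge1,$ cutting a word at its $n$-th new letter from the right gives an isomorphism of complexes
\[
G_n/G_{n-1}\cong\bigoplus_b\bigl(\dA(N_b,X_a)/\delta_{ab}\kk u_a\bigr)\otimes h_b\,\dU_{n-1}(X,Z_b),
\]
where the new letters in the second factor have zero differential. The first factors are acyclic by duality. Hence $G_0\subset\dU(X,N_a)$ is a quasi-isomorphism.
\end{proof}

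\begin{lemma}\label{row}
Let $(N_\bullet),(X_\bullet)$ be dual collections in $\dA,$ let $a\ne b,$ and let $W$ be a finite-dimensional graded space. Adjoining a free closed arrow $y:W\otimes X_a\to N_b$ is an elementary extension. In it, the collections become dual again when $X_b$ is replaced by $\Cone(u_by:W\otimes X_a\to X_b).$
\end{lemma}
\begin{proof}
The extension is elementary because $\Hom^*(N_b,X_a)=0.$ It adds to $\Hom^*(N_i,X_j)$ the summand $\Hom^*(N_b,X_j)\,y\,\Hom^*(N_i,W\otimes X_a).$ This summand vanishes unless $(i,j)=(a,b).$ In that case it is the isomorphic image of $\Hom^*(N_a,W\otimes X_a)$ under $u_by,$ and it cancels in the cone.
\end{proof}

Fix $r\ge2,$ a matrix $c\in\SL(r,\ZZ),$ and finite-dimensional graded spaces $L_{ab}$ of Euler characteristic $c_{ab}-\delta_{ab}.$ The point of the next statement is that the bound does not depend on $g.$

\begin{proposition}\label{uniform}
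There is an integer $l$ with the following property. For every $g\ge3$ some iterated elementary extension $\dA_g$ of $\prfdg Y_g\sqcup\kk^{r-2}$ has dual collections $(N_\bullet),(X_\bullet)$ such that each object
\[
Z'_a=Z_a\oplus\bigoplus_bL_{ab}\otimes N_b
\]
is an iterated extension of at most $l$ objects of the form $V\otimes Z.$
\end{proposition}
\begin{proof}
A general line bundle of a given degree on the integral curve $Y_g$ has $h^0h^1=0.$ Since $\Pic^0Y_g$ is a torus, the power map $\Pic^1Y_g\to\Pic^dY_g$ is surjective for $d\ne0.$ Hence for $g\ge3$ a general line bundle $M$ of degree one satisfies
\[
\mathbf R\Gamma(M^{g-2})=\kk[-1],\qquad\mathbf R\Gamma(M^{g-1})=0,\qquad\mathbf R\Gamma(M^g)=\kk.
\]
We obtain dual collections in $\prfdg Y_g\sqcup\kk^{r-2}$ by putting
\[
N_1=M^{2-g}[-1],\quad N_2=M^{1-g},\qquad X_1=\cO,\quad X_2=M,
\]
and taking for $N_a=X_a,\ a\ge3,$ the standard objects of $\kk^{r-2}.$

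To treat all $g$ at once, we regard these as objects of the triangulated category $\prod_{g\ge3}\prf\dA_g,$ where for the moment $\dA_g=\prfdg Y_g\sqcup\kk^{r-2}.$ The functor $(F_g)\mapsto(F_g^{\oplus g})$ defines an operator $\gamma$ on its Grothendieck group.

Two sequences of nonzero vector bundles with the same ranks and determinants have the same class in this group. Indeed, for a bundle $F$ of rank $n$ on $Y_g$ and any sufficiently ample line bundle $H,$ general $n-1$ sections of $F\otimes H$ are everywhere independent. So $F$ is an extension of $\det F\otimes H^{n-1}$ by $(H^{-1})^{\oplus(n-1)},$ and we can use the same $H$ for two given bundles. Apply this to $M^{2-g}\oplus M^{\oplus(g-2)}$ and $\cO^{\oplus(g-1)},$ and to $M^{1-g}\oplus M^{\oplus(g-1)}$ and $\cO^{\oplus g}.$ We get
\[
[N_1]=(1-\gamma)[X_1]+(\gamma-2)[X_2],\qquad[N_2]=\gamma[X_1]+(1-\gamma)[X_2].
\]
The determinant is $1,$ and therefore
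\[
\begin{pmatrix}[X_1]\\ {[X_2]}\end{pmatrix}=
\begin{pmatrix}1-\gamma&2-\gamma\\-\gamma&1-\gamma\end{pmatrix}
\begin{pmatrix}[N_1]\\ {[N_2]}\end{pmatrix}.
\]

Applying Lemma \ref{row} to all $\dA_g$ simultaneously performs a row operation on the matrix expressing the $[X_a]$ through the $[N_b].$ First subtract the second row from the first, using $W=\kk.$ Then add $\gamma$ times the first row to the second, using $W=\kk^g[1].$ The rows become $(1,1)$ and $(0,1).$ The full $r\times r$ matrix now lies in $\SL(r,\ZZ),$ and finitely many further row operations turn it into $c.$ Let $\dA_g$ be the resulting categories.

We have $[X_a]=\sum_bc_{ab}[N_b]$ and $[Z_a]=[N_a]-[X_a],$ so $[Z'_a]=0$ in $K_0(\prod_g\prf\dA_g).$ The objects $V\otimes Z$ classically generate the product. By Theorem \ref{thom}, each $Z'_a$ is a finite iterated extension of such objects in the product. Projecting to the factors gives a bound valid for all $g.$
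\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{embed}
Let $\kk^n\to\Omega$ be a cellular functor and let $r\ge2.$ Suppose that the class of the diagonal bimodule has the form
\[
[\Omega]=\sum_{a,b=1}^rc_{ab}\,w_b\boxtimes w_a,
\]
where $c\in\SL(r,\ZZ)$ and the classes $w_a\in K_0(\Omega)$ come from $K_0(\kk^n).$ Then for every $m\ge0$ the category $\dD_{\cf}(\Omega)\sqcup E^{\sqcup m}$ embeds into a smooth basic DG algebra with $r$ simple modules.
\end{theorem}
\begin{proof}
Represent each $w_a$ by a classical generator of $\prf\kk^n,$ adding the summands $e_i\oplus e_i[1]$ if necessary. By Lemma \ref{vertices} we obtain a cellular functor $\kk^r\to\Omega$ which sends $[e_a]$ to $w_a.$ Its class is that of the bimodule $\mL=\bigoplus_{a,b}\mF(L_{ab}\otimes e_b,e_a).$ Put $\dS=\Ten_{\kk^r}(\mL[1]).$ By (A3) the composition $\dS\to\kk^r\to\Omega$ is cellular of class zero. By Proposition \ref{length} it has length at most $s$ for some $s.$

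Take $l$ from Proposition \ref{uniform}, and only now choose $g\ge\max(3,\,rl+s+m).$ Lemma \ref{exc} applied to $\dA_g$ gives a category $\dU$ with an embedding $\kk^r\hookrightarrow\dU.$ Consider the functors
\[
\dA_g\lto\dU\sqcup_{\kk^r}\dS\lto\dU\sqcup_{\kk^r}\Omega=:\dB.
\]
The first attaches the bimodule $\bigoplus_a\mF(Z'_a,N_a).$ By Proposition \ref{uniform} and (A2) it has length at most $rl.$ The second is a pushout of $\dS\to\Omega.$ So $\dA_g\to\dB$ has length at most $rl+s.$

A $\dB$-module consists of a $\dU$-module, an $\Omega$-module, and an identification of their restrictions to $\kk^r.$ To $F\in\dD_{\cf}(\Omega)$ we assign the $\dB$-module formed by $F$ and the extension $\bigoplus_aF(e_a)\otimes N_a$ of $F|_{\kk^r}$ to $\dU.$ This functor is well defined and fully faithful, because extension along the embedding $\kk^r\hookrightarrow\dU$ is a fully faithful section of restriction. By Lemma \ref{exc}, the restriction of this $\dB$-module to $\dA_g$ is the perfect module $\bigoplus_aF(e_a)\otimes X_a.$

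Proposition \ref{glue} now embeds $\dD_{\cf}(\Omega)$ into an iterated elementary extension of $\dA_g\sqcup E^{\sqcup(rl+s)}.$ Consequently $\dD_{\cf}(\Omega)\sqcup E^{\sqcup m}$ embeds into an iterated elementary extension of
\[
\prfdg Y_g\sqcup E^{\sqcup g}\sqcup\kk^{r-2}.
\]
By Proposition \ref{nodal} the displayed category embeds into a smooth basic DG algebra with $r$ simple modules. Proposition \ref{realize} finishes the proof.
\end{proof}

\subsection{Finite-dimensional DG algebras and phantoms}
The {\sf Euler matrix} of a basic DG algebra $\dA$ is the matrix $\mathsf X$ with entries $\chi(e_i\dA,e_j\dA).$

\begin{theorem}\label{criterion}
Let $\dA$ be a basic DG algebra with $n$ simple modules and Euler matrix $\mathsf X,$ and let $r\ge2.$ If $\mathsf X=w^tcw$ for an integer $r\times n$ matrix $w$ and some $c\in\SL(r,\ZZ),$ then $\prfdg\dA\hookrightarrow\prfdg\dR$ for a smooth basic DG algebra $\dR$ with $r$ simple modules. Conversely, any such embedding gives a factorization $\mathsf X=w^tcw$ with $c\in\GL(r,\ZZ).$
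\end{theorem}
\begin{proof}
Write $\dA=S\oplus J,$ and let $\Omega=\Ten_S(J^{\vee}[-1])$ be the cobar construction of the dual coalgebra. This coalgebra is conilpotent, so the bar construction of $\Omega$ is quasi-isomorphic to it. Dualizing, we identify $\dA$ with the derived endomorphism algebra of the $\Omega$-module $S.$ Hence $\dA$ embeds into $\dD_{\cf}(\Omega).$ As in Lemma \ref{thick}, the functor $S\to\Omega$ successively attaches the bimodules $(J^j/J^{j+1})^{\vee}[-2].$ So $[\Omega]=\sum_{i,j}\mathsf X_{ij}[e_j]\boxtimes[e_i],$ and Theorem \ref{embed} applies with $w_a=\sum_iw_{ai}[e_i].$

Conversely, the classes $[e_a\dR]$ form a basis of $K_0(\dR)$ by Lemma \ref{basic}. The Euler matrix $c$ of $\dR$ is invertible over $\ZZ,$ since the simple modules are perfect and dual to this basis. For $w$ we take the matrix of the classes of the $e_i\dA.$
\end{proof}

\begin{remark}
One can always take $r=2n,$ using $c=\left(\begin{smallmatrix}\mathsf X&1\\-1&0\end{smallmatrix}\right).$ If $n\ge2$ and $\det\mathsf X=1,$ one can take $r=n.$ We do not know whether a factorization with $\det c=-1$ is sufficient. In that case $c\oplus(-1)$ has determinant $1,$ so the theorem determines the least number of simple modules with an error of at most one.
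\end{remark}

\begin{corollary}\label{phantom}
For every $m$ there is a smooth and proper category $\dP$ with zero motive which contains $E^{\sqcup m}$ and is admissible in $\prfdg\dR$ for a smooth basic DG algebra $\dR$ with two simple modules.
\end{corollary}
\begin{proof}
Theorem \ref{embed} for $\Omega=\kk^2$ gives an embedding $\kk^2\sqcup E^{\sqcup m}\hookrightarrow\dR.$ Let $\dP$ be the right orthogonal to the two exceptional objects. It is proper, and it is smooth because it is equivalent to the quotient by these objects. The motive of $\kk^2$ is a direct summand of the motive of $\dR,$ with complement the motive of $\dP.$ By Lemma \ref{basic}, its inclusion is a left invertible integer $2\times2$ matrix, hence an isomorphism.
\end{proof}

\section{Noncommutative resolutions of arbitrary curves}

\subsection{Curves with rational components}

\begin{theorem}\label{main}
Let $Y$ be a connected projective scheme of dimension one such that every irreducible component of $Y_{\rm red}$ is rational. Then there is a fully faithful functor
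\[
\prfdg Y\hookrightarrow\prfdg\dR,
\]
where $\dR$ is a smooth finite-dimensional basic DG algebra with two simple modules. In particular, $K_*(\dR)\cong K_*(\kk)^{\oplus2}.$ The Grothendieck group of any noncommutative resolution of $Y$ has rank at least two.
\end{theorem}
\begin{proof}
Let $C_1,\dots,C_n\cong\PP^1$ be the components of the normalization $C,$ and take $\Omega$ from Proposition \ref{model}. The Kronecker presentations of the $\dD^b(C_i)$ give a cellular functor $\kk^{2n}\to\dD^b(C)\to\Omega.$ Put $o_i=[\cO_{C_i}].$ All points of $C_i$ have the same class in $K_0.$ As $Y$ is connected, Proposition \ref{model}(2) shows that all points of $C$ have the same class $p\in K_0(\Omega).$

The Kronecker algebra has two arrows $\cO(-1)\to\cO,$ so the diagonal of $C_i$ has the class
\[
(o_i-p)\boxtimes(o_i-p)+o_i\boxtimes o_i-2(o_i-p)\boxtimes o_i=p\boxtimes o_i-o_i\boxtimes p+p\boxtimes p.
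\]
For a vector bundle $\cV$ on $C_i,$ the class of $\Delta_*\cV$ is $\operatorname{rk}\cV$ times this class plus a multiple of $p\boxtimes p.$ By Proposition \ref{model}(3) there are integers $m_i$ and $d$ such that
\[
[\Omega]=p\boxtimes o-o\boxtimes p+d\,p\boxtimes p,\qquad\text{where}\quad o=\sum_im_io_i.
\]
Theorem \ref{embed} applies with $w_1=o,\ w_2=p$ and $c=\left(\begin{smallmatrix}0&1\\-1&d\end{smallmatrix}\right).$ It gives $\prfdg Y\hookrightarrow\dD_{\cf}(\Omega)\hookrightarrow\prfdg\dR.$ The K-theory of $\dR$ is computed by Lemma \ref{basic}.

Finally, if $H$ is an ample line bundle on $Y,$ the Euler form on the pair $\cO_Y,H$ has determinant $(\deg H)^2\ne0$ by Riemann--Roch. Hence these two classes stay linearly independent in any resolution.
\end{proof}

\subsection{Curves of arbitrary genus}

\begin{theorem}\label{genus}
Every reduced curve $Y$ has a noncommutative resolution whose motive is isomorphic to the motive of the normalization $C$ of $Y.$
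\end{theorem}
\begin{proof}
The functor $\dD^b(C)\to\Omega$ of Proposition \ref{model} has class $\sum_{x\in\Sigma}n_x[\cO_x]\boxtimes[\cO_x]$ for a finite set $\Sigma\subset C.$ Moving the divisor $n_xx$ in its linear equivalence class, we find a complex $Z_x$ of class $n_x[\cO_x]$ with finite support disjoint from $\Sigma.$ Put $\mL=\bigoplus_x\mF(Z_x,\cO_x).$ Then $\dA=\Ten_{\dD^b(C)}(\mL[1])$ is an elementary extension. By the proof of Proposition \ref{realize}, it is smooth and proper and has the motive of $C.$

The composition $\dA\to\dD^b(C)\to\Omega$ is cellular of class zero. Every object of $\dD_{\cf}(\Omega)$ is perfect over $\dA,$ since $\dA$ is smooth. By Propositions \ref{length} and \ref{glue}, $\prfdg Y$ embeds into an iterated elementary extension of $\dA\sqcup E^{\sqcup s}$ for some $s.$ By Corollary \ref{phantom}, $\dA\sqcup E^{\sqcup s}$ embeds into a smooth and proper category $\dA\sqcup\dP$ with the motive of $C.$ It remains to apply Proposition \ref{realize}.
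\end{proof}

\subsection{The differential and the dimension}
We now show that Theorem \ref{main} becomes false if only graded algebras, like those of \cite{Or24}, are allowed.

\begin{theorem}\label{nodiff}
Let $\kk=\CC,$ and let $Y$ be an integral rational curve whose singularities are $g\ge3$ ordinary cusps. If $\prfdg Y$ embeds into a smooth basic DG algebra $\dR$ with two simple modules, then the differential of $\dR$ is nonzero.
\end{theorem}
\begin{proof}
Let $\Phi$ be the embedding, and suppose that the differential is zero. Then $t\in\CC^*$ acts on $\dR$ by $\sigma_t(a)=t^{\deg a}a,$ and hence acts on $\prf\dR.$

We claim that this action preserves the image of $\Phi.$ By \cite{TV}, the derived stack of perfect $\dR$-modules is locally algebraic and locally of finite presentation, with tangent complex $\mathbf R\!\Hom(X,X)[1]$ at $X.$ The functor $\Phi$ defines a morphism to it from the Picard stack of $Y.$ This morphism is an isomorphism on tangent complexes, so it is \'etale and has open image. Thus, for a line bundle $L,$ the object $\sigma_t\Phi L$ lies in the image of $\Phi$ for all but finitely many $t.$ Finitely many line bundles generate $\prf Y,$ so all but finitely many $\sigma_t$ preserve the image. Every element of $\CC^*$ is a product of two such $t,$ which proves the claim.

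The curve $Y$ is Gorenstein with ample canonical bundle. By \cite[Prop.~6.18]{Ba}, the group of exact autoequivalences of $\prf Y$ is therefore $(\ZZ\times\Pic Y)\rtimes\Aut Y.$ Here $\Aut Y$ is finite, because it preserves $g\ge3$ points of $\PP^1,$ and $\Pic Y\cong\ZZ\times\CC^g$ is torsion-free. The divisible group $\CC^*$ must map to $\ZZ\times\Pic Y,$ and so $\sigma=\sigma_{-1}$ satisfies $\sigma\Phi\cong\Phi.$

Let $y\in Y$ be a smooth point. By Lemma \ref{basic}, we can represent $X_1=\Phi\cO_Y$ and $X_2=\Phi\cO_y$ by finite twisted complexes $U_a\otimes_S\dR.$ The isomorphism $\sigma\Phi\cong\Phi$ gives $\sigma$-semilinear homotopy equivalences $\tau_a:X_a\to X_a$ that commute up to homotopy with closed morphisms of all degrees. The squares $\tau_a^2$ are homotopic to scalars. These scalars coincide since $\Hom(X_1,X_2)\ne0,$ and after rescaling they are equal to $1.$ The chain map $\phi\mapsto\tau_b\phi\tau_a$ on $\Hom_{\dR}(X_a,X_b)$ is then the identity on cohomology, so its supertrace is $\chi(X_a,X_b).$

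We compute the same supertrace using the $J$-adic filtration. Let $x_{ai}$ be the supertrace of $\tau_a$ on the complex $U_ae_i=(X_a/X_aJ)e_i.$ It is an integer, since $\tau_a$ is an involution on cohomology. The supertrace of $\sigma$ on $e_j\dR e_i$ is the total dimension $d_{ij}$ of this space. Hence $\chi(X_a,X_b)=\sum_{i,j}x_{ai}d_{ij}x_{bj},$ that is,
\[
x\,(d_{ij})\,x^t=\begin{pmatrix}1-g&1\\-1&0\end{pmatrix}.
\]
So $x$ is invertible, and the quadratic form of the matrix $(d_{ij})$ takes no positive values. This contradicts $d_{11}>0.$
\end{proof}

\begin{remark}\label{dim}
Known results also show that Rouquier dimension one cannot be retained. Let $\mathcal T$ be any resolution of $Y.$ The right adjoint $\pi_*$ of the embedding sends $\mathcal T$ to $\dD^b(Y)$ \cite[Th.~A.1]{BV} and is the identity on perfect complexes. If $\mathcal T=\langle G\rangle_d,$ then $\prf Y\subseteq\langle\pi_*G\rangle_d,$ and by \cite[Th.~1.1]{LO} this implies $\dD^b(Y)=\langle\pi_*G\rangle_d.$ On the other hand, the bounded derived category of a complete intersection local ring of codimension $e$ has dimension at least $e-1$ \cite{BIKO}. The monomials $z_0=t^{2^e}$ and $z_j=t^{2^e+2^{j-1}},\ 1\le j\le e,$ define such a singularity, with equations $z_j^2=z_0z_{j+1}$ for $j<e$ and $z_e^2=z_0^3.$ Every resolution of a rational curve with this singularity has dimension at least $e-1.$
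\end{remark}

\begin{conclusion}
The least number of simple modules in a resolution of a connected curve with rational components is two, whatever the singularities, the number of components and their multiplicities. Worse singularities do not force a larger K-theory. They can, however, force a nonzero differential and an arbitrarily large Rouquier dimension.
\end{conclusion}

\end{document}
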